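\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tU}{\widetilde{\mathcal{U}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Derivation algebras of irrational quantum tori]{Representations of derivation algebras of irrational quantum tori}
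\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible modules with finite dimensional weight spaces over the derivation algebra of an arbitrary irrational quantum torus. Apart from modules for an extended Witt algebra, they are tensor fields with values in a regular or twisted adjoint module, or highest weight modules attached to a rational subtorus of corank one. The main tool is a theorem of Schur--Weyl type for any simple associative algebra $B$ of countably infinite dimension. An irreducible module for the Lie algebra $B$ is either faithful modulo its central character or, up to a character, a subquotient of an irreducible module for the symmetric tensors in $B^{\otimes k}\otimes(B^{\mathrm{op}})^{\otimes l}$.
\end{abstract}

\maketitle
\tableofcontents

\noindent{\bf Notations:}
\begin{itemize}
\item The ground field is $\C$. Associative algebras and their subalgebras are unital.
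\item All algebras have at most countable dimension. Hence endomorphisms of irreducible modules are scalars, and Jacobson radicals are nil \cite{Am}.
\item $U(\mathfrak a)$ is the enveloping algebra of a Lie algebra $\mathfrak a$, and $V^{\mathfrak a}$ is the space of vectors of $V$ killed by $\mathfrak a$.
\item For an associative algebra $B$, $\gl(B)$ is $B$ with the commutator bracket and $U(B)=U(\gl(B))$. The image of $b\in B$ in $U(B)$ is written $\la b\ra$.
\item In a lattice with a fixed basis, $\Delta_j$ is the box of points with all coordinates in $[-j,j]$. A subset is \emph{thin} if it lies in finitely many cosets of subgroups of infinite index. A thin set contains no large boxes.
\end{itemize}

\section{Introduction}

Mathieu \cite{Ma} classified the irreducible Harish-Chandra modules of the Virasoro algebra. Billig and Futorny \cite{BF} solved the same problem for the Witt algebra $W_n$ of derivations of the Laurent polynomial ring $A_n$, building on \cite{ER,MZ}. The extended Witt algebras $W_n\ltimes(S\otimes A_n)$ and their loop algebras were treated by Guo, Liu and Zhao \cite{GLZ} and by Sharma, Chakraborty, Pandey and Eswara Rao \cite{SCPR}.

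The noncommutative version of the problem replaces $A_n$ by a quantum torus $A$, with relations $t_it_j=q_{ij}t_jt_i$. Quantum tori are the coordinate algebras of extended affine Lie algebras of type $A$ \cite{BGK}. In two variables the inner derivations form the sine algebra \cite{FFZ}, also called the $q$-analog of the Virasoro-like algebra \cite{KPS}. In general $\mathrm{Der}(A)$ is the semidirect product of the inner derivations and an extended Witt algebra.

When all $q_{ij}$ are roots of unity, $\mathrm{Der}(A)$ contains a Witt algebra of full rank, and the commutative methods can be adapted; see \cite{LT,RBS,Xu}. Otherwise $A$ is called irrational. Then $\mathrm{Der}(A)$ may have no graded Virasoro subalgebra, and the covers of \cite{BF} are not available. The results known to us in this direction concern two variables and assume a highest weight, a nonzero level, or multiplicities at most one \cite{RZ,LS,WL}. In this paper we solve the problem for every irrational quantum torus, in any number of variables.

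The difficulty is to recover the associative multiplication of $A$ from a Lie module. This is manageable for an algebra with many matrix units, but $A$ is a domain. We show that matrix units can be adjoined to any infinite dimensional simple algebra without losing the annihilator of a given Lie module. The result is a description of irreducible modules and primitive ideals (Theorem \ref{SW}) which applies equally to Weyl algebras and to rings of differential operators.

The closest earlier results on ideals that we know are those of Zhilinskii and of Penkov and Petukhov on locally finite Lie algebras; see \cite{PP}. For a classification of quasifinite modules over differential operators that does not use a Virasoro subalgebra, see \cite{CCLS}.

\subsection{Organisation of the paper}
Section \ref{basics} contains the definitions. Section \ref{simple} proves the theorem on simple associative algebras, and Section \ref{bounded} applies it to uniformly bounded modules. In Section \ref{unbounded} we prove that the remaining modules are highest weight modules, and we determine which highest weight spaces occur.

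Let $Z$ be the centre of $A$. The tensor field modules $P$ are defined in Section \ref{tensor}, the modules $A_L,A_R,A'_\psi$ in Section \ref{three}, and admissible modules in Definition \ref{adm}. Our main result is:

\begin{theorem}\label{main}
Let $A$ be an irrational quantum torus. The irreducible Harish-Chandra $\mathrm{Der}(A)$-modules are precisely the following.
\begin{enumerate}
\item The irreducible Harish-Chandra modules of the extended Witt algebra $\mathrm{Der}(A)/\mathrm{ad}\,A$.
\item The uniformly bounded modules $N\otimes_ZP$. Here $P$ is a tensor field module, and $N$ is $A_L$, $A_R$, or $A'_\psi$ with $\psi$ trivial on $Z$.
\item The highest weight modules $L(X,\beta,K)$, where $\Z^n=K\oplus\Z\beta$, the subtorus $A_K$ is rational, and $X$ is an irreducible submodule of $(Y\otimes\C[K])\otimes_ZP$. Here $Y$ is a finite dimensional admissible module and $P$ is a tensor field module.
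\end{enumerate}
\end{theorem}

The modules in (1) are those classified in \cite{SCPR}.

\section{Basics}\label{basics}

\subsection{Quantum tori}
Let $A$ be generated by $t_1^{\pm1},\dots,t_n^{\pm1}$ with $t_it_j=q_{ij}t_jt_i$, where $q_{ii}=1=q_{ij}q_{ji}$. The monomials $t^r$, $r\in\Z^n$, form a basis, and $t^rt^s=f(r,s)t^st^r$ for an alternating bicharacter $f$. Put $R=\{r:f(r,\cdot)=1\}$. Then $A=Z\oplus\g$, where
\[
Z=\bigoplus_{r\in R}\C t^r,\qquad \g=[A,A]=\bigoplus_{r\notin R}\C t^r .
\]
Let $H=\mathrm{Hom}(\Z^n,\C)$ act on $A$ by $h(t^r)=h(r)t^r$. By \cite{BGK},
\[
\LL:=\mathrm{Der}(A)=\g\rtimes\DD,\qquad \DD=ZH .
\]
If $d$ is the rank of $R$ and $S=\{h:h(R)=0\}$, then $\DD\cong W_d\ltimes(S\otimes A_d)$. For a subgroup $K\subseteq\Z^n$, a subscript $K$ denotes the sum of the components with degrees in $K$.

The torus is \emph{rational} if $R$ has finite index. It is then an Azumaya algebra over $Z$. Otherwise some $f(a,b)$ is not a root of unity. In that case $A_{\Z a+\Z b}$ is simple, and the algebra generated by $t^a,t^b$ satisfies no polynomial identity.

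A \emph{Harish-Chandra module} is a module on which $H$ acts diagonally with finite dimensional weight spaces. It is \emph{uniformly bounded} if these dimensions are bounded. An irreducible one has its weights in one coset of the grading lattice, and we regard it as graded by that lattice. Isomorphisms of graded modules are understood up to a shift of degree.

For a vector $v$ in a $\g$-module put $\Xi(v)=\{r\in\Z^n:\g_rv=0\}$.

\begin{lemma}\label{gen}
Let $A$ be any quantum torus.
\begin{enumerate}
\item For all $s,u\in\Z^n$ we have $\g_s=\sum_{a\in\Delta_1}[\g_{u+a},\g_{s-u-a}]$.
\item If $r+\Delta_3\subseteq\Xi(v)$, then $jr+\Delta_{j+2}\subseteq\Xi(v)$ for all $j\ge1$.
\item A graded $\g$-module with nonzero action has a non-trivial graded-simple subquotient.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s\notin R$, the character $f(\cdot,s)$ is not constant on $u+\Delta_1$. If $f(u+a,s)\neq1$, then $[t^{u+a},t^{s-u-a}]\ne0$. This gives (1).

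By (1), for $i,j\geq 1$ the brackets of the components in $u+\Delta_i$ with those in $u'+\Delta_j$ span the components in $u+u'+\Delta_{i+j-2}$. This gives (2), and shows that $\g$ is perfect and generated by its components in $\Delta_3$.

Finally let $v$ be homogeneous with $\g v\ne0$. The module $V'=U(\g)\g v$ is finitely generated and $\g V'=V'$. So it has a graded-simple quotient, and that quotient is non-trivial.
\end{proof}

We use two standard facts about a graded-simple module $N$ over a $K$-graded Lie algebra $\mathfrak a$.
\begin{itemize}
\item[(G1)] Each nonzero $N_r$ is an irreducible $U(\mathfrak a)_0$-module, and it determines $N$. Endomorphisms of $N$ of degree zero are scalars.
\item[(G2)] $N$ has an irreducible ungraded quotient $Y$. It embeds in the loop module $Y\otimes\C[K]$, on which $a\in\mathfrak a_r$ acts as $a\otimes e^r$. Thus a homogeneous element of $U(\mathfrak a)$ kills $N$ if and only if it kills $Y$.
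\end{itemize}

\subsection{Tensor field modules}\label{tensor}
A \emph{$(Z,\DD)$-module} is a Harish-Chandra $\DD$-module with a unital action of the algebra $Z$ satisfying the Leibniz rule. We call the irreducible ones \emph{tensor field modules}. They are the modules $P=Z\otimes F$ with
\[
(t^rh)(t^s\otimes u)=t^rt^s\otimes\big(h(\gamma+s)+r\otimes h\big)u .
\]
Here $\gamma\in\C^n$, $F$ is a finite dimensional irreducible module for $\gl_d=\mathrm{End}(R\otimes\C)$, and $r\otimes h$ is the operator $s\mapsto h(s)r$.

Indeed, this is clear for $d=0$. For $d\geq1$, an irreducible $(Z,\DD)$-module is an irreducible uniformly bounded module for $W_d\ltimes((S\oplus\C)\otimes A_d)$. By \cite[Proposition 3.11]{SCPR}, it is killed by $S'\otimes A_d$ for a hyperplane $S'\subset S\oplus\C$. It is therefore an irreducible $W_d\ltimes A_d$-module with associative action of $A_d$, and these have the stated form by \cite{ER}.

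Let $K\supseteq R$. Call a $K$-graded $\g_K$-module $N$ \emph{$Z$-linear} if it is also a graded $Z$-module and $(za)v=z(av)=a(zv)$ for $z\in Z$, $a\in\g_K$. Then $N$ is an $\LL_K$-module, with $zh$ acting on $N_r$ as $h(r)z$. Hence so is $N\otimes_ZP$, with $\g_K$ acting on the first factor and $\DD$ acting on both.

The next lemma is an argument of Clifford--Blattner type \cite{Bl}.

\begin{lemma}\label{cliff}
Let $K\supseteq R$, and let $X$ be an irreducible Harish-Chandra $\LL_K$-module with $\g_KX\ne0$.
\begin{enumerate}
\item Suppose that, in chains of graded $\g_K$-submodules of $X$, the number of factors with nonzero action is bounded. Then $X$ has a non-trivial graded-simple $\g_K$-submodule $N$. For each homogeneous $\partial\in\DD$ there is an operator $\partial_N$ on $N$, of the same degree, with $[\partial_N,a]=\partial(a)$ for $a\in\g_K$.
\item Let $N$ be a $Z$-linear module which is graded-simple over $\g_K$. Then $N\otimes_ZP$ is irreducible for every tensor field module $P$. If $N$ embeds in $X$ as a graded $\g_K$-module, then $X\cong N\otimes_ZP$ for some such $P$.
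\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\g_K$ is an ideal, $X^{\g_K}=0$. Choose a nonzero graded submodule $X'$ for which the maximal number of non-trivial factors is least. Every nonzero graded submodule of $X'$ then contains $N=\g_KX'$. So $N$ is graded-simple.

Put $N^j=\sum_{i\le j}\partial^iN$. For $a\in\g_K$ and $v\in N$,
\[
a\partial^jv\equiv\partial^jav-j\partial^{j-1}\partial(a)v \pmod{N^{j-2}}.
\]
So $\partial^j:N\to N^j/N^{j-1}$ is zero or an isomorphism. By hypothesis there is a least $j\ge1$ for which it is zero. Define $\partial_N$ by $\partial^jv\equiv j\partial^{j-1}\partial_Nv \pmod{N^{j-2}}$. The displayed formula gives $[\partial_N,a]=\partial(a)$.

(2) Let $P=Z\otimes P_0$ be a $(Z,\DD)$-module, where $P_0$ is a weight space. By (G1), the graded $\g_K$-submodules of $N\otimes_ZP=N\otimes P_0$ are the spaces $N\otimes P_0'$ with $P_0'\subseteq P_0$. Such a space is $\DD$-stable exactly when $ZP_0'$ is. So $N\otimes_ZP$ is irreducible exactly when $P$ is.

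Now let $N\subseteq X$. Let $P$ be spanned by the homogeneous $\g_K$-maps $\varphi:N\to X$ with degree in $R$. Put $(z\varphi)(v)=\varphi(zv)$ and $(\partial\varphi)(v)=\partial(\varphi(v))-\varphi(\partial v)$. Its weight spaces are finite dimensional because $N$ is cyclic, so $P$ is a $(Z,\DD)$-module. Evaluation $N\otimes_ZP\to X$ is a surjective $\LL_K$-map. Its kernel has the form $N\otimes P'_0$, and hence is zero.
\end{proof}

\section{Lie modules over simple associative algebras}\label{simple}

For an associative algebra $B$ and $k,l\ge0$, define an algebra and a homomorphism $\pi_{k,l}:U(B)\to\cS_{k,l}(B)$ by
\[
\cS_{k,l}(B)=\big(B^{\otimes k}\otimes(B^{\mathrm{op}})^{\otimes l}\big)^{S_k\times S_l},\qquad
\pi_{k,l}\la b\ra=\sum_{i\le k}b_{(i)}-\sum_{i>k}b_{(i)} .
\]
Here $b_{(i)}$ has $b$ in the $i$th place and $1$ elsewhere. Through $\pi_{k,l}$, every $\cS_{k,l}(B)$-module is a $\gl(B)$-module. A trace $\tau:B\to\C$ defines a one dimensional $\gl(B)$-module $\C_\tau$, and we put $\pi^\tau_{k,l}\la b\ra=\pi_{k,l}\la b\ra+\tau(b)$.

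\begin{theorem}\label{SW}
Let $B$ contain an infinite dimensional simple subalgebra $B_0$. Let $V$ be an irreducible $\gl(B)$-module on which $\la1\ra$ acts by $c$. The following are equivalent.
\begin{enumerate}
\item $U(B_0)/(\la1\ra-c)$ does not act faithfully on $V$.
\item $V$ is a subquotient of $M\otimes\C_\tau$, for some $k,l$, some trace $\tau$ on $B$, and some irreducible $\cS_{k,l}(B)$-module $M$.
\end{enumerate}
In this case the data in \emph{(2)} can be chosen so that the annihilator of $V$ in $U(B_0)$ is $U(B_0)\cap\ker\pi_{k,l}^\tau$.
\end{theorem}

The proof occupies this section.

\subsection{Adjoining matrix units}
Fix a basis of $B_0$ containing $1$. Consider the linear functionals on $B_0$ which equal $1$ at $1$, are integral on the basis, and vanish on almost all of it. List them as $\ell_1,\ell_2,\dots$, repeating each one infinitely often. Let $\tB$ be generated by $B$ and by symbols $x_i,y_i$ $(i\ge1)$, subject to
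\begin{equation}\label{rel}
y_ibx_j-\delta_{ij}\ell_i(b)=0\qquad(b\in B_0).
\end{equation}
The elements $e_{ij}=x_iy_j$ are matrix units.

We do not solve \eqref{rel} in $B_0$. We show instead that it can be solved on average, up to any given degree. Averages of this kind are called designs in the study of Nullstellensatz proofs \cite{Bu}.

Let $T=B_0^{\otimes m}\otimes B_0^{\otimes m}$, with $m$ left and $m$ right slots. An \emph{edge} is a pair $\epsilon=(i,j)$ consisting of a left and a right slot. For $b\in B_0$, the contraction $c_\epsilon(b):T\to T_\epsilon=B_0^{\otimes(2m-1)}$ replaces the entries $u,v$ of these two slots by the single entry $ubv$.

Let $W\subseteq B_0$ be a subspace. A family of linear maps $\eta_\epsilon:W\to T_\epsilon$ is \emph{compatible} if
\[
c_{\epsilon'}(b')\eta_\epsilon(b)=c_\epsilon(b)\eta_{\epsilon'}(b')
\]
for all disjoint edges $\epsilon,\epsilon'$ and all $b,b'\in W$. The contractions of any one tensor form a compatible family.

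\begin{lemma}\label{glue}
For each finite dimensional $W\subseteq B_0$ there is a finite dimensional $W'\supseteq W$ with the following property. For every compatible family $\eta$ on $W'$ there is $\xi\in T$ with $c_\epsilon(b)\xi=\eta_\epsilon(b)$ for all $\epsilon$ and all $b\in W$.
\end{lemma}

\begin{proof}
The algebra $\mathcal E=B_0^{\otimes m}\otimes(B_0^{\mathrm{op}})^{\otimes m}$ acts on $T$ and on each $T_\epsilon$, by left multiplication in the left slots and right multiplication in the right slots. The contractions are $\mathcal E$-linear.

Fix $\epsilon=(i,j)$. The map $\gamma_\epsilon:T\to\mathrm{Hom}(W,T_\epsilon)$ given by the contractions is onto, by the density theorem for the simple bimodule $B_0$. Let $\gamma'$ be the direct sum of the maps $\gamma_{\epsilon'}$ over the edges $\epsilon'\ne\epsilon$ which meet $\epsilon$.

\smallskip\noindent{\bf Claim:} $\ker\gamma_\epsilon+\ker\gamma'=T$.

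Otherwise $T_\epsilon$ and one such $T_{\epsilon'}$ have a common nonzero subquotient $Q$. By symmetry assume $\epsilon'=(i,j')$. For the two slots of $\epsilon$, $Q$ is a direct sum of copies of the bimodule $B_0$. So $Q=B_0\otimes Q'$, with the slot $j'$ acting on $Q'$. But $Q$ is also a sum of copies of $B_0$ for the slots of $\epsilon'$. Hence it contains a nonzero $\sum b_s\otimes v_s$, with the $v_s$ independent, such that
\[
\sum ab_s\otimes v_s=\sum b_s\otimes v_sa\qquad(a\in B_0).
\]
The $b_s$ then span a nonzero finite dimensional left ideal. This is impossible in an infinite dimensional simple algebra, and the claim follows.

\smallskip
For $b$ in a basis of $W$ we can therefore choose $\theta_b\in\ker\gamma'$ with $c_\epsilon(b')\theta_b=\delta_{bb'}\,1\otimes\dots\otimes1$ for all $b'$ in the basis. Let $W_0\ni1$ be a finite dimensional subspace such that all $\theta_b$ lie in $W_0^{\otimes2m}$. Put $W^+=W_0WW_0$.

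Let $\eta$ be compatible on $W^+$. Regard $\eta_\epsilon(b)$ as an element of $\mathcal E$ by placing its contracted entry in the left slot $i$ and $1$ in the right slot $j$. Put $\xi=\sum_b\eta_\epsilon(b)\cdot\theta_b$. For $b'\in W$ we have $c_\epsilon(b')\xi=\eta_\epsilon(b')$, and $\gamma'(\xi)=0$.

Suppose that $\epsilon'$ is disjoint from $\epsilon$ and $\eta_{\epsilon'}=0$. Compatibility gives $c_{\epsilon'}(W^+)\eta_\epsilon(b)=0$. In $c_{\epsilon'}(b')\xi$, the element inserted between the entries of $\eta_\epsilon(b)$ lies in $W_0b'W_0\subseteq W^+$. So $c_{\epsilon'}(W)\xi=0$.

Now subtract the contractions of $\xi$ from $\eta$. We obtain a compatible family on $W$ whose $\epsilon$-component is zero, and in which the previously zero components remain zero. Do this for the $m^2$ edges in turn, choosing the subspaces in the reverse order.
\end{proof}

An \emph{average} is a finite complex linear combination $\E$ of evaluations at points $(x,y)\in B_0^p\times B_0^p$, with $\E[1]=1$. It can be applied to a function of $(x,y)$ with values in any vector space.

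\begin{prop}\label{design}
Given $p$, $D$ and a finite dimensional $W\subseteq B_0$, there is an average such that
\[
\E\big[\Phi\big(y_ibx_j-\delta_{ij}\ell_i(b),\,x,\,y\big)\big]=0\qquad(i,j\le p,\ b\in W)
\]
whenever $\Phi$ is linear in its first argument and polynomial of degree at most $D$ in $(x,y)$.
\end{prop}

\begin{proof}
Choose $W=W_{D+1}\subseteq W_D\subseteq\dots\subseteq W_0$, where $W_{m-1}$ is the space given by Lemma \ref{glue} for $m$ and $W_m$. Starting with $M_0=1$, we construct tensors $M_m(I,J)\in B_0^{\otimes m}\otimes B_0^{\otimes m}$ for $I,J\in\{1,\dots,p\}^m$ and $m\leq D+1$. We require them to be equivariant for $S_m\times S_m$ and to satisfy
\begin{equation}\label{mom}
c_{(a,a')}(b)M_m(I,J)=\delta_{I_aJ_{a'}}\ell_{I_a}(b)\;1\otimes M_{m-1}(I\setminus a,J\setminus a')\qquad(b\in W_m).
\end{equation}
Here $1$ is placed in the contracted slot, and $I\setminus a$ omits the $a$th entry of $I$.

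By \eqref{mom} for $m-1$, the right hand sides form a compatible family on $W_{m-1}$. Lemma \ref{glue} gives a solution, and averaging over $S_m\times S_m$ makes it equivariant.

Thus $M_m$ is a symmetric tensor in $(B_0^p)^{\otimes m}\otimes(B_0^p)^{\otimes m}$. By scaling and polarisation there is an average with $\E[y^{\otimes m}\otimes x^{\otimes m'}]=\delta_{mm'}M_m$ for $m,m'\le D+1$. By \eqref{mom} it kills $(y_ibx_j-\delta_{ij}\ell_i(b))\otimes y^{\otimes m}\otimes x^{\otimes m'}$ for $m,m'\le D$. Every $\Phi$ in the statement is a linear function of these tensors.
\end{proof}

\begin{cor}\label{transfer}
\begin{enumerate}
\item Every irreducible $\gl(B)$-module $V$ embeds in an irreducible $\gl(\tB)$-module $\tV$ which is killed by $\mathrm{Ann}_{U(B)}V$.
\item If the image of $s\in\cS_{k,l}(B)$ in $\cS_{k,l}(\tB)$ lies in $\pi_{k,l}U(\tB)$, then $s\in\pi_{k,l}U(B)$.
\item For each $m\ge1$ there is $u_m\in U(B_0)$ of degree $m$, with nonzero symbol in $S^m(B_0/\C)$, such that for every trace $\tau$ on $B_0$,
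\[
\pi_{k,l}^\tau(u_m)=0\ \text{ if }k+l<m,\qquad \pi_{k,l}^\tau(u_m)\ne0\ \text{ if }k+l=m .
\]
\end{enumerate}
\end{cor}

\begin{proof}
Let $\mathcal F$ be the free product of $B$ and the free algebra on the $x_i,y_i$. Substituting elements of $B_0$ for the variables gives homomorphisms $U(\mathcal F)\to U(B)$ and $\cS_{k,l}(\mathcal F)\to\cS_{k,l}(B)$. So an average gives linear maps between these spaces. They commute with $\pi_{k,l}$ and restrict to the identity on $U(B)$ and on $\cS_{k,l}(B)$. By Proposition \ref{design}, any given element of the kernel of $U(\mathcal F)\to U(\tB)$, or of $\cS_{k,l}(\mathcal F)\to\cS_{k,l}(\tB)$, is killed by some average. This proves (2).

For (1), write $V=U(B)/\mathfrak p$ and $I=\mathrm{Ann}\,V\subseteq\mathfrak p$. Every average maps $U(\mathcal F)IU(\mathcal F)+U(\mathcal F)\mathfrak p$ into $\mathfrak p$. Hence the left ideal $U(\tB)IU(\tB)+U(\tB)\mathfrak p$ does not contain $1$. Let $\tV$ be the quotient of $U(\tB)$ by a maximal left ideal containing it.

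For (3), take $p=2$, $W=\C$ and $D$ large. Put $e=x_1y_2$ and $e'=e-\ell_1(e)$, regarded as functions of $(x,y)$. Modulo the relations we have $y_1e'x_2=1$. Hence $\E[y_1^{\otimes m}\otimes e'^{\otimes m}\otimes x_2^{\otimes m}]\ne0$. So for some scalar polynomial $\varphi$ of degree $2m$, the symmetric tensor $\xi=\E[\varphi\,e^{\otimes m}]$ has nonzero image in $S^m(B_0/\C)$.

Put $u_m=\E[\varphi\la e\ra^m]$. Modulo the relations, $e^2=0$ and $\tau(e)=\tau(y_2x_1)=0$. Therefore $\pi^\tau_{k,l}(u_m)$ is $0$ if $k+l<m$, and is $(-1)^lm!\,\xi$ if $k+l=m$.
\end{proof}

\subsection{Modules with a nilpotent matrix unit}
Fix $k,l$ and put $m=k+l$, $\pi=\pi_{k,l}$, $\widetilde\cS=\cS_{k,l}(\tB)$ and $\tU=\pi U(\tB)$. For $i\ne j$, the element
\[
\varepsilon_{ij}=e_{ii}^{\otimes k}\otimes e_{jj}^{\otimes l}
\]
is the spectral projection of $\pi\la e_{ii}-e_{jj}\ra$ for its largest eigenvalue $m$. So it lies in $\tU$. Write $\varepsilon=\varepsilon_{12}=\mathbf{xy}$, where $\mathbf x=x_1^{\otimes k}\otimes y_2^{\otimes l}$ and $\mathbf y=y_1^{\otimes k}\otimes x_2^{\otimes l}$. Then $\mathbf{yx}=1$ and
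\begin{equation}\label{corner}
\pi\la x_1ay_1\ra\,\mathbf x=\mathbf x\,\pi_{k,0}\la a\ra,\qquad \pi\la x_2ay_2\ra\,\mathbf x=\mathbf x\,\pi_{0,l}\la a\ra .
\end{equation}

By triangularity, $\pi_{k,0}$ maps the PBW monomials of degree at most $k$ in a basis of a complement of $\C1$ to a basis of $\cS_{k,0}$. In particular $\pi_{k,0}$ and $\pi_{0,l}$ are onto. So \eqref{corner} gives
\begin{equation}\label{hered}
\varepsilon\widetilde\cS\varepsilon=\mathbf x\widetilde\cS\mathbf y\subseteq\tU .
\end{equation}

The third step of the next proof uses the method of symmetric identities, due to Seligman \cite{Se}.

\begin{prop}\label{nil}
Let $\tV$ be an irreducible $\gl(\tB)$-module killed by $\la e_{12}\ra^{m+1}$ but not by $\la e_{12}\ra^m$. Then each $e_{ii}-e_{jj}$ $(i\neq j)$ is diagonalisable on $\tV$ with largest eigenvalue $m$. Moreover $\ker\pi^\tau_{k,l}$ kills $\tV$, for some trace $\tau$ and some $k,l$ with $k+l=m$.
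\end{prop}

\begin{proof}
{\bf Step 1.} If $\la b\ra^{m+1}$ kills $\tV$ and $[a,[a,b]]=0$, then so does $\la[a,b]\ra^{m+1}$; to see this apply $(\mathrm{ad}\,a)^{m+1}$. Hence all $e_{ij}$ with $i\ne j$ have the same order of nilpotence. Start from $b=e_{56}$, and use first $a=(x_1y_1+x_3y_2)y_5$ and then $a=x_6(x_1y_2+x_2y_4)$. We find that $\la e_{12}+e_{34}\ra^{m+1}$ also kills $\tV$.

An $\mathfrak{sl}_2$-module killed by the $(m+1)$st power of a root vector is a sum of irreducible modules of dimension at most $m+1$. This gives the first assertion.

Put $h=e_{11}-e_{22}$ and $h'=e_{33}-e_{44}$, and let $X$ be the $m$-eigenspace of $h$. The centraliser of $h$ is
\[
\mathfrak l=x_1\tB y_1\oplus x_2\tB y_2\oplus G,\qquad G=g\tB g,\quad g=1-e_{11}-e_{22}.
\]
By the PBW theorem $X$ is an irreducible $\mathfrak l$-module, and it determines $\tV$. The eigenvalues of $h+h'$ are at most $m$. So $h'$ has no positive eigenvalue on $X$, and by $\mathfrak{sl}_2$-theory $h'X=0$.

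\smallskip\noindent{\bf Step 2.} We show that $G$ acts on $X$ by a trace. The kernel $\mathfrak k$ of this action is a Lie ideal of $G$ containing $h'$. So it contains the eigenspaces of $\mathrm{ad}\,h'$ in $G$ with nonzero eigenvalue. For $a\in\tB$ let $\tau(a)$ be the action of $x_3ay_3$ on $X$. We have
\[
x_3aby_3-x_4bay_4=[x_3ay_4,x_4by_3]\in\mathfrak k .
\]
Comparing this with the same relation for the pair $(ba,1)$ gives $\tau(ab)=\tau(ba)$.

We check that $a\in G$ acts as $\tau(a)$. Put $g'=g-e_{33}$.
\begin{itemize}
\item For $a\in g'\tB g'$, this follows from $a-x_3ay_3=[ay_3,x_3g']\in\mathfrak k$.
\item For $a=x_3a'y_3$, it follows from $\tau(a)=\tau(a'y_3x_3)=\tau(a')$.
\item For $a\in e_{33}\tB g'+g'\tB e_{33}$, both operators are zero.
\end{itemize}
Since $[\tau(a),\tau(b)]=\tau([a,b])=0$, the operators $\tau(a)$ commute with $\mathfrak l$, and so they are scalars. After tensoring $\tV$ with $\C_{-\tau}$ we may assume that $GX=0$.

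\smallskip\noindent{\bf Step 3.} Now $e_{11}$ and $e_{22}$ act on $X$ by scalars $k$ and $-l$, with $k+l=m$. Since $e_{13},e_{32},e_{33}$ kill $X$, both $k$ and $l$ are non-negative integers.

Let $a_0,\dots,a_k\in\tB$ and $w=\prod_s\la x_3a_sy_1\ra$. On $wX$ the elements $e_{11},e_{22},e_{33}$ have eigenvalues $-1,-l,k+1$. If $wX\ne0$, the reflection exchanging the indices $1$ and $3$ produces the eigenvalue $m+1$ of $h$. So $wX=0$.

Modulo the left ideal generated by $x_1\tB y_3+x_3\tB y_3$, the element $\la e_{13}\ra^{k+1}w$ is congruent to an element $w'$ of $U(x_1\tB y_1)$. Identify this algebra with $U(\tB)$. Then $w'$ has leading term $(k+1)!\prod_s\la a_s\ra$, and it kills $X$. The same left ideal and $w$ also kill $x_1^{\otimes k}\in\tB^{\otimes k}$, so $\pi_{k,0}(w')=0$.

Consider the quotient of $U(\tB)$ by $\la1\ra-k$ and all the elements $w'$. It is spanned by the PBW monomials of degree at most $k$ in a complement of $\C1$. Hence these elements generate $\ker\pi_{k,0}$, and $x_1\tB y_1$ acts on $X$ through $\pi_{k,0}$. In the same way, using products of $l+1$ elements $\la x_2a_sy_3\ra$, we see that $x_2\tB y_2$ acts through $\pi_{0,l}$. So $X$ is an $\widetilde\cS$-module, which we denote by $\widetilde M$.

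Regard $\widetilde M$ as a $\gl(\tB)$-module through $\pi$. Its top eigenspace for $h$ is $\varepsilon\widetilde M$, which is killed by $G$. By \eqref{corner}, $\mathbf x:X\to\varepsilon\widetilde M$ is an isomorphism of $\mathfrak l$-modules. So $\tV$ is a subquotient of $\widetilde M$.
\end{proof}

\subsection{Proof of Theorem \ref{SW}}
If (2) holds, then $u_{k+l+1}$ kills $V$, and (1) follows. Now assume (1), and let $\tV\supseteq V$ be as in Corollary \ref{transfer}.

\smallskip\noindent{\bf Claim 1:} $e_{12}$ is nilpotent on $\tV$.

Choose $u\in U(B_0)$ which kills $V$, of degree $p\ge1$, with nonzero symbol $\bar u\in S^p(B_0/\C)$. There are functionals $\ell,\ell'$ in our list with $\bar u(\ell-\ell')\ne0$. Choose distinct indices $i_s,j_s>2$ $(1\le s\le p)$ with $\ell_{i_s}=\ell$ and $\ell_{j_s}=\ell'$. Put
\[
\alpha_s=x_1(y_{i_s}-y_{j_s}),\qquad \alpha'_s=(x_{i_s}+x_{j_s})y_2 .
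\]
For $b\in B_0$ we have $\alpha_sb\alpha'_s=(\ell-\ell')(b)e_{12}$. Every other product of two of these $2p$ elements with $b$ between them is zero. Hence their adjoint actions commute, and any three of them together kill $B_0$. The only pairs which do not kill $B_0$ are the pairs $(\alpha_s,\alpha'_s)$. Therefore
\[
\prod_s(\mathrm{ad}\,\alpha_s)(\mathrm{ad}\,\alpha'_s)\,u=(-1)^pp!\,\bar u(\ell-\ell')\la e_{12}\ra^p .
\]
This element kills $\tV$, which proves the claim.

\smallskip
Apply Proposition \ref{nil}, and tensor $V$ and $\tV$ with $\C_{-\tau}$. Then $\tV$ is a $\tU$-module, and $V$ is a module for $\cU=\pi U(B)\subseteq\cS=\cS_{k,l}(B)$. If $m=0$ we are done, so let $m\geq 1$.

\smallskip\noindent{\bf Claim 2:} If $u\in U(B_0)$ kills $V$, then $\pi(u)=0$.

The element $s=\pi(u)$ kills $\tV$. By \eqref{rel},
\[
\varepsilon_{ij}s\varepsilon_{ij}=(\ell_i^{\otimes k}\otimes\ell_j^{\otimes l})(s)\,\varepsilon_{ij},
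\]
and $\varepsilon_{ij}\tV\neq0$. So $(\ell^{\otimes k}\otimes\ell'^{\otimes l})(s)=0$ for all $\ell,\ell'$ in our list. By Zariski density and homogeneity this holds for all functionals $\ell,\ell'$. Since $s$ is symmetric, $s=0$.

\smallskip\noindent{\bf Claim 3:} For $0\ne v\in V$ there is $z\in\cU$ with $zv=v$ and $z\cS z\subseteq\cU$.

By Claim 2, $u_mV\ne0$. So there is $z\in\cU\pi(u_m)\cU$ with $zv=v$. On an irreducible $\tU$-module killed by $\varepsilon$, the largest eigenvalue of $e_{11}-e_{22}$ is less than $m$. By Proposition \ref{nil} and Corollary \ref{transfer}(3), such a module is killed by $u_m$.

Thus the image of $z$ in $\tU/\tU\varepsilon\tU$ lies in the Jacobson radical, which is nil. After replacing $z$ by a power, its image in $\tU$ lies in $\tU\varepsilon\tU$. The claim now follows from \eqref{hered} and Corollary \ref{transfer}(2).

\smallskip
Finally put $\mathfrak n=\{s\in\cS:(z\cS sz)v=0\}$. This is a proper left ideal of $\cS$. If $s\notin\mathfrak n$, choose $s'\in\cS$ and $u\in\cU$ with $u(zs'sz)v=v$. Then $1-zuzs's\in\mathfrak n$. So $M=\cS/\mathfrak n$ is irreducible.

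If $u\in\mathfrak n\cap\cU$, then $z\,\cU uv=0$, which forces $uv=0$. Hence $V$ is a quotient of $\cU/(\mathfrak n\cap\cU)\subseteq M$. \qed

\section{Uniformly bounded $\LL$-modules}\label{bounded}

From now on $A$ is an irrational quantum torus.

\subsection{Three families of modules}\label{three}
A character $\psi:\Z^n\to\C^*$ defines an automorphism $t^r\mapsto\psi(r)t^r$ of $A$, which we also call $\psi$. Let $A_L$, $A_R$ and $A_\psi$ be the graded space $A$ with the respective $\g$-actions
\[
a\cdot v=av,\qquad a\cdot v=-va,\qquad a\cdot v=av-v\psi(a).
\]
Let $\theta_s$ be the character $f(\cdot,s)/\psi$. Let $A'_\psi\subseteq A_\psi$ be spanned by the $t^s$ with $\theta_s\ne1$. The omitted degrees form at most one coset of $R$.

\begin{lemma}\label{series}
The modules $A_L,A_R,A'_\psi$ are graded-simple, and $A_\psi$ is the direct sum of $A'_\psi$ and a trivial module.
\end{lemma}

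\begin{proof}
For $A_L$ and $A_R$, note that every element of $\Z^n$ is a sum of two elements outside $R$.

In $A_\psi$, join $s$ to $s+r$ if $r\notin R$ and $t^r\cdot t^s\ne0$, that is, if $r\notin R\cup\ker\theta_s$. This relation is symmetric, since $\theta_{s+r}(-r)=\theta_s(r)^{-1}$. A point $s$ is isolated exactly when $\theta_s=1$.

Suppose $\theta_s\neq1$ has finite order. Choose $r\notin\ker\theta_s$ with $f(\cdot,r)$ of infinite order; this is possible because a group is not a union of two proper subgroups. Then $s$ is joined to $s+r$, and $\theta_{s+r}$ has infinite order.

If $\theta_s$ has infinite order, then $s$ is joined to all points outside a thin set. So any two such points have a common neighbour.
\end{proof}

\subsection{Graded-simple $\g$-modules}

\begin{theorem}\label{graded}
Let $N$ be a non-trivial graded-simple $\g$-module. Suppose that the image of $U(\g)_0$ in $\mathrm{End}\,N$ satisfies a polynomial identity; this holds if $N$ is uniformly bounded. Then $N$ is isomorphic to $A_L$, $A_R$ or some $A'_\psi$.
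\end{theorem}

\begin{proof}
Choose $\Gamma=\Z a+\Z b$ with $f(a,b)$ not a root of unity. Then $A_\Gamma=\C\oplus\g_\Gamma$ is simple.

\smallskip\noindent{\bf Claim:} If $k\ge2$ or $l\ge2$, then $\pi_{k,l}(U(\g_\Gamma)_0)$ satisfies no polynomial identity.

Choose two places $i,j$, both at most $k$ or both greater than $k$. Define $\omega:\Gamma\to\Z$ by $\omega(a)=\omega(b)=1$. Grade $A_\Gamma^{\otimes k}\otimes(A_\Gamma^{\mathrm{op}})^{\otimes l}$ by $\omega$ in the place $i$, by $-\omega$ in the place $j$, and trivially elsewhere. For $r=a,b$ the leading term of $\pi_{k,l}(\la t^r\ra\la t^{-r}\ra)$ is $t^r_{(i)}t^{-r}_{(j)}$. These two monomials commute up to the factor $f(a,b)^{\pm2}$, so the algebra they generate satisfies no identity. Multilinear identities pass to leading terms, and the claim follows.

\smallskip
Let $Y$ be as in (G2), and make it a $\gl(A)$-module by letting $Z$ act as zero. By the claim, $U(\g_\Gamma)$ is not faithful on $Y$. Apply Theorem \ref{SW} with $B=A$ and $B_0=A_\Gamma$. Traces vanish on $\g$, so the annihilator of $Y$ in $U(\g_\Gamma)$ is the kernel of $\pi_{k,l}$. By the claim, $k,l\le1$.

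The graded ideal $U(\g)\cap\ker\pi_{k,l}$ kills $Y$, and hence it kills $N$. The degree zero part of $\cS_{k,l}(A)$ is commutative. So a nonzero component $N_s$ is a character of $\pi_{k,l}(U(\g)_0)$.

The case $k=l=0$ is excluded because $N$ is non-trivial. If $k+l=1$, this algebra is $\C$, and (G1) gives $N\cong A_L$ or $A_R$.

Let $k=l=1$. The degree zero part of $A\otimes A^{\mathrm{op}}$ is the group algebra of $\Z^n$, with basis $z_r=t^r\otimes(t^r)^{-1}$. It is integral over $\pi_{1,1}(U(\g)_0)$, because
\[
\pi_{1,1}\big(\la t^r\ra\la(t^r)^{-1}\ra\big)=2-z_r-z_r^{-1}\qquad(r\notin R).
\]
So our character extends to a character $z_r\mapsto\psi(r)^{-1}$. This is the character of the vector $1\in A_\psi$. By (G1) and Lemma \ref{series}, $N\cong A'_\psi$.
\end{proof}

\subsection{Final result: Uniformly bounded case}

\begin{theorem}\label{thmb}
The irreducible uniformly bounded $\LL$-modules $V$ with $\g V\ne0$ are precisely the modules in Theorem \ref{main}(2).
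\end{theorem}

\begin{proof}
The modules $N$ listed there are $Z$-linear. So $N\otimes_ZP$ is irreducible by Lemma \ref{cliff}(2), and its weight spaces have dimension at most $\dim F$.

Conversely, let $V$ be given. Fix two degrees which are not congruent modulo $R$. By Lemma \ref{gen}(3) and Theorem \ref{graded}, a graded $\g$-subquotient of $V$ with nonzero action is nonzero in one of these degrees. So Lemma \ref{cliff}(1) applies, and $V$ contains one of the modules $N$ of Theorem \ref{graded}. By Lemma \ref{cliff}(2), it remains to show that $\psi(R)=1$ when $N=A'_\psi$.

Let $c\in R$ and $\partial=t^ch$. The algebra $U(\g)_0$ acts on $N_s$ and $N_{s+c}$ by the same character, so it commutes with $\partial_N$. Hence $\partial(u)$ kills $N$, where $u=\la t^r\ra\la(t^r)^{-1}\ra$ and $r\notin R$. A direct calculation gives
\[
\partial(u)\cdot t^s=h(r)\,(\psi(c)-1)\big(\theta_s(r)-\theta_s(r)^{-1}\big)t^ct^s .
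\]
Choose $r$ with $f(r,\cdot)$ of infinite order. Then choose $s$ with $\theta_s(r)\ne\pm1$, and $h$ with $h(r)\ne0$. We obtain $\psi(c)=1$.
\end{proof}

\section{Non-uniformly bounded $\LL$-modules}\label{unbounded}

\subsection{Highest weight modules}
Let $\Z^n=K\oplus\Z\beta$. The sign of the coefficient of $\beta$ gives a decomposition $\LL=\LL^-\oplus\LL_K\oplus\LL^+$. Let $X$ be an irreducible weight module for $\LL_K$, and let $\LL^+$ act on it as zero. The induced $\LL$-module has a unique irreducible quotient $L(X,\beta,K)$. Its \emph{level} $j$ is the part whose weights are those of $X$ shifted by $-j\beta+K$.

\subsection{A key result}
The use of generalised highest weight vectors below follows \cite{LZ,MZ}. Those papers rely on Virasoro subalgebras. The next lemma takes their place.

\begin{lemma}\label{local}
For $r\in\Z^n$ and $M\ge1$ there is $D=D(r,M)$ with the following property. Let $V$ be a graded $\g$-module and $w\in V_\nu$. If $r+\Delta_3\subseteq\Xi(w)$ and $\dim V_{\nu+a}\le M$ for all $a\in\Delta_D$, then $\g w=0$.
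\end{lemma}

\begin{proof}
Let $I$ be the ideal of $U(\g)$ generated by the values on $U(\g)_0$ of the standard polynomial of degree $2M$. Let $I'$ be the left ideal generated by the $\g_s$ with $s\in r+\Delta_3$. Put $Q=U(\g)/(I+I')$.

By Lemma \ref{gen}(2) and commutation, for each $v\in Q$ there is a constant $j_0$ such that $jr+\Delta_{j-j_0}\subseteq\Xi(v)$ for large $j$. But each module in Theorem \ref{graded} has a vector $v$ with $\Xi(v)$ thin. So $Q$ has no non-trivial graded-simple subquotient, and Lemma \ref{gen}(3) gives $\g\subseteq I+I'$.

Write each of finitely many generators of $\g$, modulo $I'$, as a sum of terms $u'\sigma u$. Here $\sigma$ is a value of the standard polynomial and $u$ is homogeneous. Choose $D$ so that $\Delta_D$ contains the degrees of all these $u$. By the Amitsur--Levitzki theorem, $\sigma uw=0$.
\end{proof}

\begin{theorem}\label{dich}
Let $V$ be an irreducible Harish-Chandra $\LL$-module with $\g V\ne0$ which is not uniformly bounded. Then $V\cong L(X,\beta,K)$ with $X$ uniformly bounded.
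\end{theorem}

\begin{proof}
Note that $V^\g=0$. We use the supremum norm on $\mathbb R^n$. Given $\xi\in\mathbb R^n$, consider the vectors $v$ with the following property: for some $\epsilon>0$ and all large $t$, the set $\Xi(v)$ contains all lattice points within distance $t\epsilon$ of $t\xi$. These vectors form an $\LL$-submodule. Let $\cC$ be the set of $\xi$ for which this submodule is $V$.

The set $\cC$ is an open cone. It is convex by Lemma \ref{gen}(1), and $0\notin\cC$. By Lemma \ref{gen}(2), if $r+\Delta_3\subseteq\Xi(v)$ for some $v\ne0$, then $r\in\cC$. Counting dimensions, we obtain
\begin{equation}\label{bound}
\dim V_\nu\le M_\lambda:=1+\sum_{a\in\Delta_3}\dim V_{\lambda+a}\qquad\text{whenever }\lambda-\nu\notin\cC .
\end{equation}
In particular $\cC\ne\emptyset$. Choose a real linear form $\phi$ which is positive on $\cC$. By \eqref{bound}, the multiplicities are bounded on each half-space $\{\phi\ge\mathrm{const}\}$.

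\smallskip\noindent{\bf Claim 1:} If $\Sigma\subset\cC$ is compact and $t$ is large, then $V_\nu=0$ for $\nu\in t\Sigma$.

It suffices to treat a ball $\Sigma$ of radius $\epsilon$ such that the concentric closed ball $\Sigma'$ of radius $2\epsilon$ lies in $\cC$. By compactness, each vector is killed by the components of $\g$ with degrees in $t\Sigma'$ once $t$ is large. Let $t_0\ge4/\epsilon$ be a threshold for this which serves for all of the finite dimensional space $V'=\bigoplus_{a\in\Delta_1}V_a$.

Let $t\ge t_0$, $\nu\in t\Sigma$ and $w\in V_\nu$. For $j\ge1$ the box $j\nu+\Delta_{j+3}$ lies in $jt\Sigma'$. So its components kill $V'$, and for large $j$ they kill $w$.

Suppose the components in the box for $j+1$ kill $w$, where $j\ge0$. For $s\in j\nu+\Delta_{j+3}$ we have
\[
\g_sw=\sum_{a\in\Delta_1}[\g_{a-\nu},\g_{s+\nu-a}]w=0,
\]
because $\g_{s+\nu-a}$ kills both $w$ and $\g_{a-\nu}w\subseteq V'$. By descending induction $\Delta_3\subseteq\Xi(w)$, and so $w=0$.

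\smallskip\noindent{\bf Claim 2:} $\phi$ is bounded above on the support of $V$.

Choose $r$ with $r+\Delta_3\subset\cC$, and put $D=D(r,M_0)$. If the claim fails, there is $\nu$ in the support such that $\phi$ is positive on $\nu+\Delta_D$. Apply elements of $\g$ with degrees in $r+\Delta_3$ to a nonzero vector of $V_\nu$, for as long as the result can be kept nonzero. By Claim 1 this process stops.

We obtain $0\neq w\in V_{\nu'}$ with $r+\Delta_3\subseteq\Xi(w)$ and $\phi(\nu')\ge\phi(\nu)$. By \eqref{bound}, the multiplicities on $\nu'+\Delta_D$ are at most $M_0$. Lemma \ref{local} gives $\g w=0$, a contradiction.

\smallskip\noindent{\bf Claim 3:} $\phi(\Z^n)$ is cyclic.

Suppose not. The bi-additive maps sending $(a,b)$ to $f(a,b)\in\C^*\otimes_\Z\mathbb Q$ and to $\phi(a)\wedge\phi(b)\in\bigwedge^2_{\mathbb Q}\mathbb R$ are both nonzero. So they are nonzero at a common pair. Thus there is $\Gamma=\Z a+\Z b$ such that $A_\Gamma$ is irrational and $\phi(\Gamma)$ is dense in $\mathbb R$. All bases of $\Gamma$ with the same orientation identify $A_\Gamma$ with one fixed quantum torus of rank two.

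Let $\mu$ be the supremum of $\phi$ on the support, and let $M$ bound the multiplicities on $\{\phi\ge\mu-1\}$. Let $D=D((7,0),M)$ for the fixed torus. By Euclid's algorithm we may choose the oriented basis so that
\[
|\phi(b)|\le\phi(a)\le1/(2D+1).
\]
Take $0\ne w\in V_\nu$ with $\phi(\nu)>\mu-\phi(a)$. On the box $7a+\Delta_3$ of $\Gamma$ we have $\phi\ge\phi(a)$, so its components kill $w$. Lemma \ref{local} gives $\g_\Gamma w=0$.

If $f(\Gamma,s)\ne1$, choose $c\in\Gamma$ with $f(c,s)\ne1$ and $\phi(c)$ large. Then $\g_s=[\g_{-c},\g_{s+c}]$ kills $w$. If $f(\Gamma,s)=1$ and $s\notin R$, choose $u$ with $f(\Gamma,u)\ne1$ and $f(u,s)\ne1$. Then $\g_s=[\g_u,\g_{s-u}]$ kills $w$. So $\g w=0$, a contradiction.

\smallskip
Scale $\phi$ so that $\phi(\Z^n)=\Z$. Put $K=\Z^n\cap\ker\phi$ and choose $\beta$ with $\phi(\beta)=1$. Let $X$ be the sum of the weight spaces on which $\phi$ is maximal. It is killed by $\LL^+$ and is uniformly bounded. By the PBW theorem it is irreducible over $\LL_K$.
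\end{proof}

\subsection{The highest weight space}
Let $V=L(X,\beta,K)$ be as in Theorem \ref{dich}. If $\g_KX=0$, then $V$ is pulled back from a $\DD$-module. So $\g_KX\neq 0$, and hence $X^{\g_K}=0$.

Let $Z_K$ denote the centre of $A_K$, and let $R_K\subseteq K$ be its set of degrees. Then $\g_K=\m\oplus\mathfrak z$. Here $\m=[A_K,A_K]$, and $\mathfrak z$ is spanned by the $t^c$ with $c\in R_K\setminus R$. For such $c$ we have $f(c,\beta)\ne1$. In this subsection $x=t^\beta$.

\begin{lemma}\label{thick}
If $N$ is a nonzero graded $\g_K$-submodule of $X$, then the set $\Omega=\{r\in K:\g_rN\ne0\}$ is not thin in $K$.
\end{lemma}

\begin{proof}
Suppose it is thin. Lemma \ref{gen}(1), applied to $A_K$, gives $\m N=0$. Take a homogeneous $0\ne v\in N$. Since $X^{\g_K}=0$, there are $c,c'\in R_K\setminus R$ with $t^{c'}\cdot t^c\cdot v\ne0$. Choose $0\neq a\in K$ with $(c+\Z a)\cap\Omega=\{c\}$.

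Put $y=t^a$, $b_i=x^{-1}y^i$ and $p_j=y^jxt^c$. The vectors $w_i=b_i\cdot b_{-i}\cdot v$ $(i\ge1)$ all have the same weight. For $i,j\ge1$, the choice of $a$ gives
\[
p_j\cdot w_i=[[p_j,b_i],b_{-i}]\cdot v+\delta_{ij}\kappa_j\,b_j\cdot t^c\cdot v,\qquad\kappa_j\ne0 .
\]
The vector $b_j\cdot t^c\cdot v$ is nonzero, since $b_j^{-1}t^{c'}$ sends it to a nonzero multiple of $t^{c'}\cdot t^c\cdot v$. For fixed $j$, the double bracket depends on $i$ as a linear combination of the functions $f(a,\beta)^{ei}$, $e=0,\pm1$.

So the map $(\alpha_i)\mapsto\sum\alpha_iw_i$ is injective on the finitely supported sequences orthogonal to these three functions. This contradicts the finite dimensionality of the weight space.
\end{proof}

\begin{prop}\label{rational}
The torus $A_K$ is rational.
\end{prop}

\begin{proof}
Suppose not. Then $R_K$ is thin, so $\m X\ne0$ by Lemma \ref{thick}. Hence $X$ has an $\m$-subquotient $N$ which is one of the modules of Theorem \ref{graded} for $A_K$.

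Choose $a,b\in K$ with $\zeta=f(a,b)$ not a root of unity. Put $y=t^a$ and $y'=t^b$, and write $x^{-1}yx=\mu y$ and $x^{-1}y'x=\mu'y'$. For almost all $i\ge1$ we have $y^{-i}\in N$. Let $v_i\in X$ be a homogeneous lift of $y^{-i}$. The vectors $w_i=(x^{-1}y^i)\cdot v_i$ all have the same weight.

For $j\ge1$, the image of $(y'^jx)\cdot w_i$ in $N$ is $(1-\mu^i\mu'^j\zeta^{ij})\kappa_{ij}\,y'^j$, where in the three cases
\[
\kappa_{ij}=1,\qquad \kappa_{ij}=-\zeta^{-ij},\qquad \kappa_{ij}=1-\psi(a)^i\psi(b)^j\zeta^{-ij}.
\]
As a function of $j$, the coefficient of $y'^j$ is a sum of exponentials. For almost all $i$ it involves the base $\mu'\zeta^i$ in the first and third cases, and the base $\zeta^{-i}$ in the second. So these functions span an infinite dimensional space. Hence so do the $w_i$, a contradiction.
\end{proof}

For the rest of this subsection and in the next, $\Z^n=K\oplus\Z\beta$ is any decomposition with $A_K$ rational. Since $A$ is irrational, $f(\cdot,s)$ is non-trivial on $K$ for every $s\notin K$. We record three consequences.
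\begin{itemize}
\item $R\subseteq K$, and $\LL^\pm$ is the sum of the spaces $\g[j]=A_Kx^j$ with $\pm j>0$.
\item For $s\notin K$, Lemma \ref{gen}(1) holds with the box $\Delta_1$ of $K$.
\item $\g[1]$ generates $\LL^+$.
\end{itemize}
We also have $[\g[1],\g[-1]]=\g_K$, because $\beta+K$ generates $\Z^n$.

The Lie algebra $\m$ is either zero or a multiloop algebra of some $\mathfrak{sl}_e$, with centroid $Z_K$. Its finite dimensional irreducible modules are tensor products of evaluation modules \cite{LP}. In particular, the kernel of such a module is $J\m$, where $J$ is a radical ideal of finite codimension in $Z_K$.

\begin{definition}\label{adm}
A non-trivial finite dimensional irreducible $\g_K$-module $Y$ is \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item The functional sending $z\in Z_K$ to the scalar by which $xzx^{-1}-z\in\mathfrak z$ acts on $Y$ vanishes on an ideal of finite codimension.
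\item There is a character $\lambda$ of the algebra $Z$ such that $za$ acts on $Y$ as $\lambda(z)a$, for all $z\in Z$ and $a\in\g_K$.
\end{enumerate}
\end{definition}

Condition (1) says that the functional is an exponential polynomial on $R_K$. It is the analogue of the conditions in \cite{KR,RZ}. Condition (2) makes $Y\otimes\C[K]$ a $Z$-linear module, with $t^c\in Z$ acting as $\lambda(t^c)e^c$.

For a $\g_K$-module $N$, let $N^{(1)}$ be the image of
\[
\g[-1]\otimes N\to\mathrm{Hom}(\g[1],N),\qquad b\otimes v\mapsto\big(a\mapsto[a,b]v\big).
\]
For $a\in\g[1]$, $b\in\g[-1]$ and $z\in Z_K$ we have $[az,b]=[a,zb]$. So $Z_K$ acts on $N^{(1)}$ by $(z\varphi)(a)=\varphi(az)$. This action commutes with $\g_K$.

\begin{prop}\label{necess}
The module $X$ of Theorem \ref{dich} embeds in $(Y\otimes\C[K])\otimes_ZP$, for some admissible $Y$ and some tensor field module $P$.
\end{prop}

\begin{proof}
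The space $X^{(1)}$ is level one of $V$. Since $R_K$ has finite index in $K$, it is a graded free $Z_K$-module of finite rank. If $N'\subseteq N$ are graded submodules of $X$ and $\g_KN\not\subseteq N'$, then $N'^{(1)}$ has smaller rank than $N^{(1)}$. So Lemma \ref{cliff}(1) applies and gives a graded-simple $N\subseteq X$.

Let $Y$ be as in (G2), and let $\cR$ be the image of $U(\g_K)$ in $\mathrm{End}\,N$.

\smallskip\noindent{\bf Step 1: $Y$ is finite dimensional.} The module $N$ is a quotient of $\g[1]\otimes N^{(1)}$, on which $\g_K$ acts by finite matrices over the commutative ring $Z_K\otimes Z_K$. So $\cR$ satisfies a polynomial identity. By Kaplansky's theorem, $\dim Y<\infty$.

\smallskip\noindent{\bf Step 2: condition (1).} The homogeneous endomorphisms of $N$ span a twisted group algebra $\mathbb D$ of a subgroup $K''\subseteq K$. The components $N_r$ embed in $Y$, so they fall into finitely many isomorphism classes of $U(\g_K)_0$-modules. By (G1), the support of $N$ is a finite union of cosets of $K''$. By Lemma \ref{thick}, $K''$ has finite index in $K$.

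Since $N$ has finite rank over $\mathbb D$, the graded density theorem gives $\cR=\mathrm{End}_{\mathbb D}N$. So $\mathbb D$ satisfies a polynomial identity and is a rational quantum torus. Thus $\cR$ is an Azumaya algebra, and its centre is supported on a subgroup $K'\subseteq K$ of finite index.

Central elements act on $Y$ by scalars. So the centre is spanned by the translations $e^c$ $(c\in K')$ of $N\subseteq Y\otimes\C[K]$. The kernel of $\cR\to\mathrm{End}\,Y$ is generated by the elements $e^c-1$.

Now $Y^{(1)}$ is a quotient of $N^{(1)}$ on which all these translations act as the identity. So $Y^{(1)}$ is finite dimensional, and its annihilator in $Z_K$ has finite codimension. For $z$ in this annihilator, $xzx^{-1}-z=[x,zx^{-1}]$ kills $Y$.

\smallskip\noindent{\bf Step 3: condition (2).} Fix $c\in R$. For $h\in\mathrm{Hom}(K,\C)$, Lemma \ref{cliff}(1) shows that $t^ch$ induces a derivation of $\cR$ of degree $c$. On the centre it equals $e^ch'$, where $h'\in\mathrm{Hom}(K,\C)$ depends linearly on $h$. If $c\notin K'$, then $h'=0$.

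The derivation $t^ch-e^ch'$ of $\cR$ kills the centre, so it descends to $\mathrm{End}\,Y$. Hence the derivation $\delta=t^ch-h'$ of $\g_K$ preserves the kernel of $Y$, and $\delta(\mathfrak z)$ kills $Y$. The last statement reads
\begin{equation}\label{eig}
h(r)\,(t^ct^r)|_Y=h'(r)\,t^r|_Y\qquad(r\in R_K\setminus R).
\end{equation}

Suppose first that $\m Y\ne0$, with kernel $J\m$. The derivation $\delta$ of $Z_K$ preserves $J$. It is therefore zero on $Z_K/J$, which is a product of copies of $\C$. So $t^c$ is congruent modulo $J$ to a scalar $\lambda(t^c)$, and $h'=\lambda(t^c)h$.

Suppose next that $\m Y=0$. By condition (1), the set of $r$ with $t^r|_Y\ne0$ is the support of a nonzero exponential polynomial on $R_K$. It is therefore Zariski dense in $K\otimes\C$. By \eqref{eig}, it consists of eigenvectors of the transpose of $h\mapsto h'$. So again $h'=\lambda(t^c)h$ for a scalar $\lambda(t^c)$.

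In both cases, using \eqref{eig} for $\mathfrak z$, we find that $t^ca$ acts on $Y$ as $\lambda(t^c)a$ for all $a\in\g_K$. As $Y$ is non-trivial, $\lambda$ is a character of $Z$. In particular $\lambda(t^c)\ne0$, so $c\in K'$.

Thus $Y$ is admissible, and $N$ is a $Z$-linear submodule of $Y\otimes\C[K]$. By Lemma \ref{cliff}(2), $X\cong N\otimes_ZP$. Since $P$ is free over $Z$, the proposition follows.
\end{proof}

\subsection{Final result: Non-uniformly bounded case}

\begin{theorem}\label{thmu}
The irreducible Harish-Chandra $\LL$-modules $V$ with $\g V\ne0$ which are not uniformly bounded are precisely the modules in Theorem \ref{main}(3).
\end{theorem}

\begin{proof}
One direction follows from Theorem \ref{dich} and Propositions \ref{rational} and \ref{necess}.

Conversely, let $Y$ be admissible. Let $J\m$ be its kernel in $\m$, and let $J'$ be the ideal in condition (1). Let $J_1$ be the ideal of those $z\in J\cap J'$ with $xzx^{-1}\in J$. It has finite codimension in $Z_K$.

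For $z\in J_1$ and monomials $a\in\g[1]$, $b\in\g[-1]$, we have
\[
[az,b]=(xzx^{-1})ab-zba .
\]
If $ba\notin Z_K$, this lies in $J\m$. If $ba\in Z_K$, it equals $x(zba)x^{-1}-zba$. In both cases it kills $Y$. So the elements of $Y^{(1)}$ vanish on $\g[1]J_1$.

From now on boxes are taken in $K$. Choose $D$ so that the monomials with degrees in $\beta+\Delta_D$ span $\g[1]/\g[1]J_1$. Multiplying on the left by monomials of $A_K$, we see that the same holds for every translate of this box. Let $L(Y)$ be the graded-simple $\Z$-graded $\g$-module with highest weight space $Y$. Put $D_j=D+3(j-1)$.

\smallskip\noindent{\bf Claim:} If $w\in L(Y)$ has level $j\ge1$ and $\beta+s+\Delta_{D_j}\subseteq\Xi(w)$ for some $s\in K$, then $w=0$.

We have just proved this for $j=1$. Let $j\ge2$, and suppose that $\beta+s+\Delta_E\subseteq\Xi(w)$ with $E\ge D_j$. Then $2\beta+2s+\Delta_{2E-2}\subseteq\Xi(w)$.

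Let $a\in\Delta_{E+1}$. Since $E+1+D_{j-1}\le2E-2$, the vector $t^{\beta+s+a}\cdot w$ is killed by the components in $\beta+s+\Delta_{D_{j-1}}$. By induction on $j$ it is zero. So $E$ may be replaced by $E+1$. Repeating this gives $\g[1]w=0$, and hence $w=0$.

\smallskip
By the claim, each level of $L(Y)$ embeds in finitely many copies of the previous one. So all levels are finite dimensional. By condition (2), $L(Y)$ is a module for $\g/(\ker\lambda)\g$. Let $t^{j\beta+r}$ act on $L(Y)\otimes\C[K]$ as $t^{j\beta+r}\otimes e^r$. This gives a $\Z^n$-graded $Z$-linear module with finite dimensional components.

Hence $(L(Y)\otimes\C[K])\otimes_ZP$ is a Harish-Chandra $\LL$-module. Its top level contains $X$, so it has $L(X,\beta,K)$ as a subquotient. Since $Y^{\g_K}=0$, we have $\g_KX\ne0$. By Lemma \ref{local}, $L(X,\beta,K)$ is not uniformly bounded.
\end{proof}

Theorems \ref{thmb} and \ref{thmu} together prove Theorem \ref{main}.

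\subsection{Applications and remarks}

If $R=0$, the tensor field modules are one dimensional. This gives the analogue of Mathieu's theorem for the sine algebra and its higher rank versions.

\begin{cor}
Let $A$ be a simple quantum torus of rank $n\geq2$.
\begin{enumerate}
\item An irreducible Harish-Chandra $\mathrm{Der}(A)$-module is one dimensional, or a highest weight module, or one of $A_L,A_R,A'_\psi$ with its weights shifted.
\item If $n\ge3$ and the $q_{ij}$ $(i<j)$ are multiplicatively independent, then every irreducible Harish-Chandra module has weight spaces of dimension at most one.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is Theorem \ref{main} with $Z=\C$. In (2) no subtorus of rank at least two is rational, so the third family in Theorem \ref{main} is empty.
\end{proof}

Part (2) contrasts with $W_n$, which has non-uniformly bounded irreducible Harish-Chandra modules for every $n$. Theorem \ref{SW} also has consequences beyond quantum tori.

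\begin{cor}
Let $B$ be a simple algebra of countably infinite dimension, and put $U_c=U(B)/(\la1\ra-c)$. Every nonzero primitive ideal of $U_c$ is the kernel of some $\pi^\tau_{k,l}$ with $k-l+\tau(1)=c$. If $B$ is a Weyl algebra and $c\notin\Z$, then $U_c$ is simple.
\end{cor}

\begin{proof}
Take $B_0=B$ in Theorem \ref{SW}. In a Weyl algebra $1$ is a commutator, so $\tau(1)=0$. Hence for $c\notin\Z$ the algebra $U_c$ has no nonzero maximal ideal.
\end{proof}

\begin{remark}
We have not treated central extensions of $\mathrm{Der}(A)$. Nor have we listed the isomorphisms between members of the same family in Theorem \ref{main}.
\end{remark}

\end{document}
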